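\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}^m}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hardy inequalities and the Willmore energy of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a domain in $\R^n$, $n\ge3$, let $\delta$ be the distance to
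its boundary, and let $\W=\int_{\partial\Omega}H_-^{n-1}\dd S$, where $H_-$ is
the negative part of the mean curvature. We prove that the min-max values of
the Hardy quotient $\int|\nabla\varphi|^2\big/\int\varphi^2\delta^{-2}$ satisfy
\[
\lambda_k(\Omega)\ge\min\Big\{\frac14,\;c_n\Big(\frac k\W\Big)^{2/n}\Big\}
\qquad\forall k\ge1 .
\]
Thus Hardy's inequality holds whenever $\W$ is finite, it holds with the sharp
constant $1/4$ whenever $\W$ is below a dimensional threshold, and the Morse
index of $-\Delta-1/(4\delta^2)$ is at most $C_n\W$. The estimate is optimal up
to the value of $c_n$, and it fails in the plane. With a natural definition of
$\W$, it holds for arbitrary open sets.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subsetneq\R^n$, $n\ge2$, be a nonempty open set, and let
$\delta(x):=\dist(x,\R^n\setminus\Omega)$. Consider the \emph{Hardy operator}
and its quadratic form
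\[
P_\mu:=-\Delta-\frac{\mu}{\delta^2},\qquad
q_\mu(\varphi):=\int_\Omega\Big(|\nabla\varphi|^2-\mu\frac{\varphi^2}{\delta^2}\Big)\dx .
\]
For $1<p<\infty$, the \emph{Hardy constant} $\mu_0(\Omega,p)$ is the largest
$\mu$ such that
\[
\int_\Omega|\nabla\varphi|^p\dx\ge\mu\int_\Omega\frac{|\varphi|^p}{\delta^p}\dx
\qquad\forall\varphi\in C_0^\infty(\Omega).
\]
The constant $\mu_0(\Omega):=\mu_0(\Omega,2)$ is the first of the min-max values
\[
\lambda_k(\Omega):=\inf_{\substack{X\subset C_0^\infty(\Omega)\\ \dim X=k}}\;
\max_{0\ne\varphi\in X}
\frac{\int_\Omega|\nabla\varphi|^2\dx}{\int_\Omega\varphi^2\delta^{-2}\dx}
\]
of the Friedrichs extension of $-\delta^2\Delta$ on
$L^2(\Omega,\delta^{-2}\mathrm{d}x)$. In a half-space, $\mu_0(\Omega,p)$ equals
$c_p:=(1-1/p)^p$. Two basic problems are to find which other domains share this
constant, and to bound the Hardy constant from below by geometric data when it
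is smaller.

The standard result on the first problem is the following.

\begin{theorem}[\cite{BFT,LLL,Ps}]\label{thm_mc}
If $-\Delta\delta\ge0$ in $\Omega$, then $\mu_0(\Omega,p)\ge c_p$. For a $C^2$
domain, this assumption holds if and only if the mean curvature $H$ of
$\partial\Omega$ is nonnegative.
\end{theorem}

Such sets are called \emph{weakly mean convex}. Without a sign condition on $H$,
one has a qualitative description due to M.~Marcus, V.~J.~Mizel and
Y.~Pinchover (see also \cite{De}).

\begin{theorem}[\cite{MMP}]\label{thm_mmp}
Let $\Omega$ be a bounded $C^2$ domain. Then $0<\mu_0(\Omega)\le1/4$, the bottom
of the essential spectrum of $-\delta^2\Delta$ is $1/4$, and $\mu_0(\Omega)$ is
attained if and only if $\mu_0(\Omega)<1/4$.
\end{theorem}

The upper bound $1/4$ needs only one smooth piece of boundary
\cite[Theorem~5]{MMP}, and it was recently proved for all bounded domains
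\cite{Y}. Less is known about lower bounds. In the plane, $\mu_0\ge1/16$ for
simply connected domains \cite{An}, and $\mu_0=1/4$ for sectors and
quadrilaterals whose reentrant angle is not too large \cite{Da,BT}. In any
dimension, F.~G.~Avkhadiev \cite{Av} obtained the constant $1/4$ under an
exterior ball condition in which the radius is tied to the inradius of $\Omega$.
For cones, B.~Devyver, Y.~Pinchover and G.~Psaradakis \cite{DPP} found an optimal
Hardy weight $\lambda(\mu)|x|^{-2}$ for $P_\mu$. At $\mu=1/4$ their theorem
requires $P_{1/4}$ to be subcritical, which they verified for weakly mean convex
cones with $C^2$ cross-section.

A pointwise bound $H\ge-\eps$ cannot by itself replace mean convexity, since
every bounded $C^2$ domain satisfies it after a dilation. The next example
suggests what should be measured instead.

\begin{example}\label{ex_holes}
Remove from a large ball $\ell^n$ balls of radius $\rho$ centered at the points
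of a cubic grid. For small $\rho$ the Hardy constant is at most $C\ell^{-2}$
(see Section~\ref{sec_opt}). Each hole contributes $|\mathbb S^{n-1}|$,
independently of $\rho$, to the dilation invariant quantity
\begin{equation}\label{eq_W}
\W(\Omega):=\int_{\partial\Omega}H_-^{n-1}\dd S,\qquad H_-:=\max\{-H,0\}.
\end{equation}
Here $H$ is the average of the principal curvatures, positive for a ball.
\end{example}

For $n=3$, \eqref{eq_W} is the Willmore energy of the mean concave part of the
boundary. We call it the \emph{energy} of $\Omega$ in all dimensions. It extends
to arbitrary open sets (Definition~\ref{def_W}), and it vanishes exactly on the
weakly mean convex ones.

Our aim is to prove that this single number controls the whole spectrum below
$1/4$. For $n\ge3$ we show that
\begin{equation}\label{eq_main}
\lambda_k(\Omega)\ge\min\Big\{\frac14,\;c_n\Big(\frac{k}{\W(\Omega)}\Big)^{2/n}\Big\}
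\qquad\forall k\ge1,
\end{equation}
with no assumption on the regularity, size or topology of $\Omega$. In
particular:
\begin{enumerate}
\item[(a)] Hardy's inequality holds with the constant $1/4$ if
$\W(\Omega)\le\eps_n$.
\item[(b)] For larger energy it holds with the constant $c_n\W(\Omega)^{-2/n}$.
\item[(c)] There are at most $C_n\W(\Omega)$ eigenvalues below $1/4$.
\end{enumerate}
Assertions (a) and (b) have $L^p$ versions. To our knowledge, no bounds of these
kinds in terms of an integral of the curvature were known for $n\ge3$. We do not
determine the best constants $c_n$, $\eps_n$, $C_n$. The main difficulty is that
$\int(\Delta\delta)_+^n\dx$, which governs the number of eigenvalues, is not
bounded by the energy. We prove that it becomes so after removing at most
$C_n\W(\Omega)$ spherical shells.

The paper is organized as follows. Section~\ref{sec_pre} contains the definition
of the energy and the results that we quote. In Section~\ref{sec_small} we prove
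(a) for all $p>1$ and $n\ge2$. Section~\ref{sec_str} gives the geometric
decomposition just mentioned, from which \eqref{eq_main} is derived in
Section~\ref{sec_main}. Its optimality is shown in Section~\ref{sec_opt}.
Finally, in Section~\ref{sec_cones} we treat cones and polyhedra, whose energy
is in general infinite.

\section{Preliminaries}\label{sec_pre}
We write $m:=n-1$ and $F:=\R^n\setminus\Omega$. The open and closed balls are
$B_r(x)$ and $\bar B_r(x)$, and $\Lip(\Omega)$ is the space of real Lipschitz
functions with compact support in $\Omega$. Unless stated otherwise, $c,C$ are
positive constants depending only on $n$, and on $p$ when it is present. We set
$\|V\|_{n,\infty}:=\sup_{s>0}s\,|\{|V|>s\}|^{1/n}$. The \emph{Morse index}
$\ind(P_\mu)$ is the supremum of the dimensions of the subspaces of
$C_0^\infty(\Omega)$ on which $q_\mu$ is negative definite.

For $z=(\xi,\nu)\in F\times\mathbb S^{m}$ let
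$\tau(z):=\sup\{t\ge0\mid\delta(\xi+t\nu)=t\}$, and let $N:=\{\tau>0\}$. We call
$z\in N$ a \emph{ray} and $\xi$ its \emph{foot}. For $0<t<\tau(z)$, the foot is
the only point of $F$ nearest to $\xi+t\nu$. We write $\mathrm dz$ for the
Hausdorff measure $\Hm$ on $N$. The following is the Steiner formula for closed
sets.

\begin{theorem}[{\cite[Section~2]{HLW}, see also \cite{Sa}}]\label{thm_HLW}
The set $N$ is countably $m$-rectifiable. For a.e.\ $z\in N$ there are principal
curvatures $\alpha_1,\dots,\alpha_m\in(-\infty,\infty]$ such that, for
$0\le t<\tau(z)$, the Jacobian at $z$ of the map $(\xi,\nu)\mapsto\xi+t\nu$ is
\[
f_z(t)^m:=\prod_{i=1}^m\frac{1+t\alpha_i}{\sqrt{1+\alpha_i^2}}\,.
\]
A factor with $\alpha_i=\infty$ means $t$, and all factors are positive for
$0<t<\tau(z)$. For every Borel function $u\ge0$,
\begin{equation}\label{eq_steiner}
\int_\Omega u\dx=\int_N\int_0^{\tau(z)}u(\xi+t\nu)f_z(t)^m\dd t\dd z .
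\end{equation}
\end{theorem}

As in the comparison argument of Heintze and Karcher \cite{HK}, we use the fact
that $f_z$, a geometric mean of positive affine functions, is concave. Put
\[
h(z):=\big(f_z'(0+)\big)_+\in[0,\infty],\qquad
\kappa(\xi+t\nu):=\frac{(f_z'(t))_+}{f_z(t)}\quad(0<t<\tau(z)).
\]
By concavity, $f_z'\le h(z)$ and $0\le\kappa\le1/\delta$. Integrating by parts
along the rays, we obtain
\begin{equation}\label{eq_lap}
\int_\Omega\nabla\delta\cdot\nabla u\dx=\int_\Omega u\dd\sigma-m\int_\Omega\kappa u\dx
\qquad\forall u\in\Lip(\Omega).
\end{equation}
Here $\sigma$ is the nonnegative Radon measure made up of the terms
$((f_z^m)')_-\dd t\dd z$ and the boundary terms at $t=\tau(z)$. It is singular
with respect to $\kappa\dx$. Hence $m\kappa=(\Delta\delta)_+$ and
$\sigma=(\Delta\delta)_-$.

\begin{definition}\label{def_W}
The \emph{energy} of an open set $\Omega$ is
\[
\W=\W(\Omega):=\lim_{t\to0+}\frac1t\int_{\{0<\delta<t\}}\kappa^m\dx=\int_Nh^m\dd z .
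\]
\end{definition}
The last equality follows from \eqref{eq_steiner} by monotone convergence. For a
$C^2$ domain, $f_z(0)^m\dd z$ is the surface measure and $f_z'(0)=-Hf_z(0)$, so
we recover \eqref{eq_W}.

Set $\theta_z(t):=t\kappa(\xi+t\nu)\in[0,1]$ and $\psi_z(t):=(f_z(t)/t)^m$ for
$0<t<\tau(z)$, and extend both by zero to $t\ge\tau(z)$. Then $\psi_z$ is
nonincreasing, and \eqref{eq_steiner} gives
\begin{equation}\label{eq_kn}
\kappa^n\dx=\theta_z(t)^n\psi_z(t)\,\frac{\mathrm dt}t\dd z .
\end{equation}

\begin{lemma}\label{lem_ray}
For every open set $\Omega$ and $0<s<t$,
\[
\|\kappa\|_{n,\infty}^n\le\W,\qquad
\int_{\{s<\delta<t\}}\kappa^n\dx\le\W\log\frac ts,\qquad
\int_\Omega(1-\delta\kappa)\kappa^n\dx\le2\W .
\]
\end{lemma}
\begin{proof}
We argue on one ray and then integrate over $N$. The set $\{\kappa>s\}$ is an
initial interval, on which $sf<f'\le h$. So the integral of $f^m$ over it is at
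most $s^{-1}\int f^{m-1}f'\le h^ms^{-n}$. The second estimate follows from
$\kappa^nf^m\le h^m/\delta$. Finally, where $\theta>0$ we have
$-\psi'=m(1-\theta)\psi/t$ and $\theta\le h\psi^{-1/m}$. Therefore
\[
\int_0^\tau(1-\theta)\theta^n\psi\,\frac{\mathrm dt}t
\le\frac1m\int_0^\infty\min\{1,hs^{-1/m}\}^n\dd s=\frac nm\,h^m .\qedhere
\]
\end{proof}

We also need the abstract Cwikel--Lieb--Rozenblum inequality.

\begin{theorem}[{\cite{LS}, \cite[Section~2]{FLS}}]\label{thm_CLR}
Let $\E$ be a Dirichlet form on $L^2(\Omega)$, let $r>1$, and assume that
$\E(v)\ge S\|v\|_{2r/(r-1)}^2$ on its domain, with $S>0$. Then for
$0\le V\in L^r(\Omega)$, the form $\E(v)-\int Vv^2\dx$ is nonnegative on a
subspace of codimension at most $e^{r-1}S^{-r}\int V^r\dx$.
\end{theorem}

\section{Domains of small energy}\label{sec_small}
In this section $n\ge2$. For $v,w\in\Lip(\Omega)$ with $w\ge0$, define
\begin{align*}
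\E(v)&:=\int_\Omega\delta|\nabla v|^2\dx+\frac12\int_\Omega v^2\dd\sigma,\\
\F(w)&:=\int_{\{w>0\}}\min\Big\{|\nabla w|,\frac{\delta|\nabla w|^2}w\Big\}\dx
+\int_\Omega w\dd\sigma .
\end{align*}
Then $\F(v^2)\le4\E(v)$, and \eqref{eq_lap} gives
\begin{equation}\label{eq_gs}
q_{1/4}(\delta^{1/2}v)=\E(v)-\frac m2\int_\Omega\kappa v^2\dx .
\end{equation}
By \eqref{eq_lap}, convergence in $H^1_{\rm loc}(\Omega)$ implies convergence in
$L^2_{\rm loc}(\sigma)$. Hence $\E$ is closable in $L^2(\Omega)$, and its closure
is a Dirichlet form.

The next lemma holds with no condition on $\Omega$. The idea of combining an
integration by parts against $\Delta\delta$ with the $L^1$ Sobolev inequality
comes from \cite{FMT}, and the truncation method is due to V.~Maz'ya.

\begin{lemma}\label{lem_sob}
For all $v,w$ as above and all measurable $V\ge0$,
\begin{equation}\label{eq_sob}
\int_\Omega Vw\dx\le C\|V\|_{n,\infty}\F(w),\qquad \|v\|_{2n/m}^2\le C\E(v).
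\end{equation}
\end{lemma}
\begin{proof}
Let $0\le u\in\Lip(\Omega)$ and $|\{u>0\}|\le R^n$. Put
$\delta_R:=\min\{\delta,R\}$. Applying \eqref{eq_lap} to $\delta_Ru$, we get
\[
\int_{\{\delta<R\}}u\dx\le\int\delta_R|\nabla u|\dx+R\int u\dd\sigma .
\]
By the H\"older and $L^1$ Sobolev inequalities,
\[
\int_{\{\delta\ge R\}}u\dx\le\frac1R\int\delta_Ru\dx\le C\int|\nabla(\delta_Ru)|\dx
\le C\int\delta_R|\nabla u|\dx+C\int_{\{\delta<R\}}u\dx .
\]
Consequently,
\begin{equation}\label{eq_FK}
\frac1R\int u\dx\le C\int\frac{\delta_R}R|\nabla u|\dx+C\int u\dd\sigma .
\end{equation}
For $0<\eta\le1$ we have on $\{w>0\}$
\[
\frac{\delta_R}R|\nabla w|\le\frac{\eta w}R
+\frac1\eta\min\Big\{|\nabla w|,\frac{\delta|\nabla w|^2}w\Big\},
\]
as is seen by distinguishing whether or not $\delta|\nabla w|\le\eta w$. Let
$V_j:=|\{w>2^j\}|$. Summing over the $j\in\mathbb Z$ with $V_j>0$, set
\[
I:=\sum2^jV_j^{m/n}<\infty,\qquad T:=\sum2^jV_{j+1}V_j^{-1/n}.
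\]
Apply \eqref{eq_FK} to $u=\min\{(w-2^j)_+,2^j\}$ with $R=V_j^{1/n}$, and add.
This gives $T\le C\eta I+C\eta^{-1}\F(w)$. By H\"older's inequality,
$I=2\sum2^jV_{j+1}^{m/n}\le2T^{m/n}I^{1/n}$, so that $I\le4T$. Choosing $\eta$
small, we conclude that
\[
\int_0^\infty|\{w>s\}|^{m/n}\dd s\le I\le C\F(w).
\]
The first estimate follows, since $\int_EV\dx\le2\|V\|_{n,\infty}|E|^{m/n}$. The
left-hand side also dominates $\|w\|_{n/m}$, and the choice $w=v^2$ gives the
second estimate.
\end{proof}

\begin{theorem}\label{thm_small}
Let $n\ge2$ and $1<p<\infty$. There is $\eps=\eps(n,p)>0$ with the following
property. If $\W(\Omega)\le\eps$, or more generally if
$\|\kappa\|_{n,\infty}^n\le\eps$, then for all $x_0\in\partial\Omega$ and
$\varphi\in C_0^\infty(\Omega)$,
\[
\int_\Omega|\nabla\varphi|^p\dx-c_p\int_\Omega\frac{|\varphi|^p}{\delta^p}\dx
\ge c\int_\Omega\frac{|\varphi|^p}{|x-x_0|^p}\dx .
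\]
\end{theorem}
\begin{proof}
Let $\varphi\in\Lip(\Omega)$ and $w:=|\varphi|^p\delta^{1-p}$. On $\{w>0\}$,
\[
|\nabla\varphi|^p=c_p\frac w\delta|\nabla\delta+\zeta|^p,\qquad
\zeta:=\frac{\delta\nabla w}{(p-1)w}\,.
\]
For a unit vector $e$ we have
$|e+\zeta|^p\ge1+p\,e\cdot\zeta+c\min\{|\zeta|,|\zeta|^2\}$, because the
left-hand side is convex in $\zeta$ and has a positive definite Hessian at $0$.
Hence, by \eqref{eq_lap}, in every open set
\begin{equation}\label{eq_p}
\int|\nabla\varphi|^p\dx-c_p\int\frac{|\varphi|^p}{\delta^p}\dx
\ge c\F(w)-C\int\kappa w\dx .
\end{equation}
By Lemmas~\ref{lem_ray} and~\ref{lem_sob}, the right-hand side is at least
$c\F(w)/2$ if $\eps$ is small. To conclude, use \eqref{eq_sob} with
$V=|x-x_0|^{-1}$, and the inequality $\delta\le|x-x_0|$.
\end{proof}

\section{The structure of domains of finite energy}\label{sec_str}
In this section $n\ge3$ and $\W<\infty$. By Lemma~\ref{lem_ray}, the energy
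controls $\int\kappa^n\dx$ except where $\delta\kappa$ is close to $1$, that is,
where the rays spread as if they came from one point. We show that it controls
this region too, away from shells around almost isolated pieces of $F$.

For a Borel set $S\subset\R^n$ and $0<s<t$, define
\[
\omega_t(S):=\int_{\{\xi\in S\}}\psi_z(t)\dd z,\qquad
\gamma_{s,t}(S):=\int_{\{\xi\in S\}}\big(\hat\psi_z(s)-\hat\psi_z(t)\big)\dd z,
\]
where $\hat\psi_z:=\min\{\psi_z,(2h(z))^m\}$. One may think of $\omega_t(S)$ as
the solid angle filled at distance $t$ by the rays issuing from $S$. It is
nonincreasing in $t$. Since $\hat\psi_z$ is monotone and bounded by $(2h)^m$,
\begin{equation}\label{eq_total}
\int_0^\infty\gamma_{at,bt}(F)\,\frac{\mathrm dt}t\le2^m\W\log\frac ba
\qquad(0<a<b).
\end{equation}

\begin{lemma}\label{lem_young}
Let $0<\eps\le s<t$ and $S\subset\bar B_{2\eps}(y)$. Then $\omega_\eps(S)\le C$
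and
\[
\omega_s(S)-\omega_t(S)\le\gamma_{s,t}(S)+C(\eps/s)^m .
\]
\end{lemma}
\begin{proof}
The points with $0<\delta<\eps$ and foot in $S$ lie in $B_{3\eps}(y)$. Their
volume is $\int_0^\eps\omega_r(S)r^m\dd r\ge\omega_\eps(S)\eps^n/n$, which proves
the first bound. A ray with $\psi_z(s)\le(2h)^m$ contributes equally to
$\omega_s-\omega_t$ and to $\gamma_{s,t}$. On any other ray $f_z(s)>2hs$, so
$f_z(\eps)\ge f_z(s)-hs\ge f_z(s)/2$, that is,
$\psi_z(s)\le(2\eps/s)^m\psi_z(\eps)$. These rays therefore contribute at most
$(2\eps/s)^m\omega_\eps(S)$.
\end{proof}

The function
\[
g(x):=\tfrac12\big(|x|^2-\delta(x)^2\big)=\sup_{y\in F}\big(x\cdot y-\tfrac12|y|^2\big)
\]
is convex on $\R^n$, and $\Pi(x):=\nabla g(x)$ is a.e.\ the point of $F$ nearest
to $x$. So $D\Pi$ is a positive semidefinite matrix of measures, and
$|D\Pi|\le\Delta g$. The next lemma bounds $\Delta g$ by a loss of solid angle.

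\begin{lemma}\label{lem_vor}
Let $S\subset F$ be compact and nonempty, $\delta_S:=\dist(\cdot,S)$, and
$Z:=\{\delta_S=\delta\}$. Then for $0<s<t$,
\[
\int_{Z\cap\{s<\delta<t\}}\delta^{-n}\dd(\Delta g)\le2\big(\omega_s(S)-\omega_t(S)\big).
\]
\end{lemma}
\begin{proof}
Put $Y:=\delta^{-m}\nabla\delta$ and $Y_S:=\delta_S^{-m}\nabla\delta_S$. In
$\Omega$ we have $-\operatorname{div}Y=\delta^{-n}\Delta g$, and for the same
reason $-\operatorname{div}Y_S\ge0$. Let $0\le\eta\in\Lip((0,\infty))$ and
$\zeta_j:=(1-j(\delta_S-\delta))_+$. Then $\eta(\delta)\zeta_j\in\Lip(\Omega)$, so
\begin{equation}\label{eq_vor}
\int_Z\eta(\delta)\delta^{-n}\dd(\Delta g)
\le\int(Y+Y_S)\cdot\nabla\big(\eta(\delta)\zeta_j\big)\dx .
\end{equation}
Both distance functions have unit gradient a.e.\ in $\Omega$, whence
\[
(Y+Y_S)\cdot\nabla(\delta_S-\delta)
=(1-\nabla\delta\cdot\nabla\delta_S)(\delta_S^{-m}-\delta^{-m}).
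\]
Thus $\eta(\delta)(Y+Y_S)\cdot\nabla\zeta_j$ is bounded uniformly in $j$, is
supported in a fixed compact set, and vanishes a.e.\ outside
$\{0<\delta_S-\delta<1/j\}$. Its integral tends to zero. Since $Y_S=Y$ a.e.\ on
$Z\cap\Omega$, the right-hand side of \eqref{eq_vor} tends to
\[
2\int_Z\eta'(\delta)\delta^{-m}\dx=2\int_0^\infty\eta'(r)\omega_r(S)\dd r .
\]
Now let trapezoidal functions $\eta$ increase to $\one_{(s,t)}$.
\end{proof}

Fix $M\ge24$, and set $a:=1/(4M)$, $b:=4M$, $\eps_0:=1/(24M)$. Define
\begin{align*}
F_t&:=\{y\in F\mid t/M\le|y'-y|\le Mt\ \text{ for some }y'\in F\},\\
\Omega_M&:=\{\xi+t\nu\mid z\in N,\ 0<t<\tau(z),\ \xi\in F_t\}.
\end{align*}
In the next two statements the constants may also depend on $M$. The first is an
isoperimetric inequality for a bundle of rays.

\begin{lemma}\label{lem_iso}
Let $y\in F_1$, $0<\eps\le\eps_0$, and $S_i:=F\cap\bar B_{i\eps}(y)$ for $i=1,2$.
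Then
\[
\omega_b(S_1)\le\frac C\eps\,\omega_a(S_2)^{1/m}\big(\omega_a(S_2)-\omega_b(S_2)\big).
\]
\end{lemma}
\begin{proof}
We may assume that $\omega_a(S_2)>0$. Let $Z$ be the set of Lemma~\ref{lem_vor}
for $S=S_2$, and consider the annuli
\[
A:=\Big\{\frac1{2M}<|x-y|<2M\Big\},\qquad A^*:=\Big\{\frac1{3M}<|x-y|<3M\Big\}.
\]
On $Z$ we have $|x-y|-2\eps\le\delta\le|x-y|$, so $a<\delta<b$ on $Z\cap A^*$.
The function $\chi:=\min\{1,(2-|\Pi-y|/\eps)_+\}$ belongs to
$BV_{\rm loc}(\R^n)$, satisfies $|D\chi|\le\eps^{-1}\Delta g$, and vanishes a.e.\
outside the closed set $Z$. By Lemma~\ref{lem_vor},
\[
|D\chi|(A^*)\le C\eps^{-1}\big(\omega_a(S_2)-\omega_b(S_2)\big).
\]
Also, $\int_A\chi\dx\ge\int_1^2\omega_t(S_1)t^m\dd t\ge\omega_b(S_1)$. Define $r$
by $|B_1|r^m=4b^m\omega_a(S_2)$. It remains to show that
\begin{equation}\label{eq_poi}
\int_A\chi\dx\le Cr\,|D\chi|(A^*).
\end{equation}

Suppose that $r\le1/(6M)$, and let $x\in A$. Then $B_r(x)\subset A^*$, and
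$\delta$ varies by at most $2r$ in this ball. So \eqref{eq_steiner} gives
$|Z\cap B_r(x)|\le2rb^m\omega_a(S_2)=|B_r|/2$. Thus $\chi$ vanishes on half of
the ball, and the Poincar\'e inequality yields
$\int_{B_r(x)}\chi\dx\le Cr|D\chi|(B_r(x))$. Covering $A$ by such balls with
bounded overlap, we obtain \eqref{eq_poi}.

Suppose that $r>1/(6M)$. Take $y'\in F$ with $1/M\le|y'-y|\le M$. The ball
$B_a(y')$ lies in $A$, and it misses $Z$ because $\delta<a$ there. So $\chi$
vanishes on this ball, and \eqref{eq_poi} follows from the Poincar\'e inequality
on the connected annulus $A$.
\end{proof}

\begin{proposition}\label{pro_thick}
We have $\int_{\Omega_M}\kappa^n\dx\le C\W$.
\end{proposition}
\begin{proof}
We shall find $\eta=\eta(n,M)\in(0,1)$ such that
\begin{equation}\label{eq_scale}
\int_{\{\xi\in F_t,\ \theta_z(t)>1-\eta\}}\psi_z(t)\dd z\le C\gamma_{at,bt}(F)
\qquad\forall t>0 .
\end{equation}
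By \eqref{eq_kn} and \eqref{eq_total}, this bounds the integral over
$\Omega_M\cap\{\delta\kappa>1-\eta\}$. The rest is at most $2\W/\eta$, by
Lemma~\ref{lem_ray}. In view of \eqref{eq_steiner}, the claim \eqref{eq_scale} is
invariant under dilations, so we take $t=1$.

Let $\eps_j:=10^{-j}\eps_0$, and let $K$ be a large constant. By
Lemma~\ref{lem_young} we may assume that
$\omega_a(\bar B_{\eps_0}(y))\le K\eps_0^m$ for all $y$. Consider the Borel set
\[
G:=\{y\in F_1\mid\omega_a(\bar B_{\eps_j}(y))>K\eps_j^m\ \text{ for some }j\ge1\}.
\]

\emph{Step 1: feet in $G$.} For $y\in G$ let $\eps=\eps_j$, with the least such
$j$. Then $\omega_a(\bar B_{10\eps}(y))\le K(10\eps)^m$. In the notation of
Lemma~\ref{lem_iso}, put $L:=\omega_a(S_2)-\omega_b(S_2)$. Since
$\omega_a-\omega_b$ is a nonnegative measure, that lemma gives
\[
K\eps^m<\omega_a(S_1)\le\omega_b(S_1)+L\le CK^{1/m}L .
\]
By Lemma~\ref{lem_young}, $\gamma_{a,b}(S_2)\ge(cK^{1-1/m}-C)\eps^m$. As $m\ge2$,
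we can fix $K=K(n,M)$ so that the last bracket is at least $1$. Then
\[
\omega_a(\bar B_{10\eps}(y))\le10^mK\gamma_{a,b}(\bar B_{2\eps}(y)).
\]
Vitali's covering lemma, applied to the balls $\bar B_{2\eps}(y)$, shows that
$\omega_1(G)\le\omega_a(G)\le C\gamma_{a,b}(F)$.

\emph{Step 2: feet outside $G$.} For $y\in F_1\setminus G$ we have
$\omega_1(\bar B_\eps(y))\le10^mK\eps^m$ for all $\eps\le\eps_0$. Hence
$\omega_1\le C_1\Hm$ on $F_1\setminus G$, with $C_1=C_1(n,M)$. Let $E$ be a
compact set of rays with $\xi\in F_1\setminus G$ and $\theta_z(1)>1-\eta$, and
let $S$ be the set of their feet. By concavity,
$f_z(0)\le f_z(1)-f_z'(1)\le\eta f_z(1)$ on $E$. So the area formula for the map
$z\mapsto\xi$ gives
\[
\int_E\psi_z(1)\dd z\le\omega_1(S)\le C_1\Hm(S)\le C_1\int_Ef_z(0)^m\dd z
\le C_1\eta^m\int_E\psi_z(1)\dd z .
\]
The first integral is finite, so it vanishes once $C_1\eta^m<1$. By inner
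regularity, the feet outside $G$ do not contribute to \eqref{eq_scale}, which now
follows from Step~1.
\end{proof}

\begin{definition}
A nonempty compact set $S\subset F$ is a \emph{cluster} if $D_S>Mr_S$, where
$r_S:=\operatorname{diam}S$ and $D_S:=\dist(S,F\setminus S)$, with $D_F:=\infty$.
Fix a point $y_S\in S$. The \emph{neck} of $S$ is
\[
A_S:=\{x\mid 2r_S<|x-y_S|<D_S/3\}\subset\Omega .
\]
Its \emph{core} is the part where $4r_S\le|x-y_S|\le D_S/6$. The rest of $A_S$
consists of at most two \emph{collars}, each of the form $\{s<|x-y_S|<2s\}$ with
$s\ge2r_S$.
\end{definition}

If $x\in A_S$, then every point of $F$ nearest to $x$ lies in $S$. Hence
\begin{equation}\label{eq_neck}
\tfrac12|x-y_S|<|x-y_S|-r_S\le\delta(x)\le|x-y_S|\qquad\text{in }A_S .
\end{equation}

\begin{theorem}\label{thm_str}
Let $n\ge3$. For a suitable $M=M(n)$, the necks are pairwise disjoint, their
number is at most $C\W$, and the integral of $\kappa^n$ over the complement in
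$\Omega$ of their cores is at most $C\W$.
\end{theorem}
\begin{proof}
Let $x\in A_S$, and let $\xi$ be a nearest point of $F$. Since
$r_S<\delta(x)<D_S$, we have $S=F\cap\bar B_{\delta(x)}(\xi)$. Thus $x$
determines $S$, and the necks are disjoint.

Next, let $x=\xi+t\nu$ with $0<t<\tau(z)$ and $\xi\notin F_t$. Then
$S:=F\cap\bar B_{t/M}(\xi)$ satisfies $r_S\le2t/M$ and $D_S\ge Mt/2$, so it is a
cluster. As $t\le|x-y_S|\le2t$, the point $x$ lies in its core. Hence the
complement of the cores is contained in $\Omega_M$ up to a null set, and the last
assertion follows from Proposition~\ref{pro_thick}.

It remains to count the clusters. Consider a shell
$\{s<|x-y_S|<2s\}\subset A_S$ with $r_S\le6s/M$, and normalize $s=1$, $y_S=0$.
Fix a smooth function $\zeta\gneqq0$ supported in this shell. By \eqref{eq_lap}
and \eqref{eq_neck},
\[
m\int\kappa\zeta\dx\ge\int\delta\,\Delta\zeta\dx
\ge m\int\frac\zeta{|x|}\dx-\frac6M\int|\Delta\zeta|\dx .
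\]
We now fix $M=M(n)\ge24$ so that the right-hand side is positive. Then the
integral of $\kappa^n$ over any such shell is at least $c$.

If $D_S<\infty$, this applies to the outer collar. That collar lies in $\Omega_M$
up to a null set. Indeed, $D_S/12<\delta<D_S/3$ there, and some
$y'\in F\setminus S$ satisfies $D_S\le|y'-\xi|\le2D_S$ for all $\xi\in S$. By
disjointness and Proposition~\ref{pro_thick}, there are at most $C\W$ such
clusters. The only other possible cluster is $F$ itself. In that case the second
estimate of Lemma~\ref{lem_ray}, applied to one large shell, gives $1\le C\W$.
\end{proof}

\section{The main result}\label{sec_main}
We now combine Theorem~\ref{thm_str} with Lemma~\ref{lem_sob}. The passage from a
Sobolev inequality to eigenvalue bounds for Hardy operators was used before in
\cite{FLS,FL}.

\begin{theorem}\label{thm_main}
Let $n\ge3$, and let $\Omega\subsetneq\R^n$ be a nonempty open set with
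$\W=\W(\Omega)<\infty$.
\begin{enumerate}
\item For $0<\mu\le1/4$ we have $\ind(P_\mu)\le C_n\,\mu^{n/2}\,\W$.
Consequently,
\[
\lambda_k(\Omega)\ge\min\big\{1/4,\;c_n(k/\W)^{2/n}\big\}\qquad\forall k\ge1 .
\]
\item The spectrum of $-\delta^2\Delta$ below $1/4$ consists of at most $C_n\W$
eigenvalues, counted with multiplicity. In particular, if $\mu_0(\Omega)<1/4$,
then it is attained.
\item For $1<p<n$ we have
$\mu_0(\Omega,p)\ge\min\big\{(1-1/p)^p,\;c(n,p)\,\W^{-p/n}\big\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Omega_0$ be the complement in $\Omega$ of the cores, and let $\Omega_1$ be
the union of the collars. By \eqref{eq_neck}, the integral of $\delta^{-n}$ over
a collar is at most $C$. So Theorem~\ref{thm_str} shows that
\[
U:=\kappa\one_{\Omega_0}+\delta^{-1}\one_{\Omega_1}\qquad\text{satisfies}\qquad
\int_\Omega U^n\dx\le C\W .
\]
Let $\beta:\Omega\to[0,\pi/2]$ equal $\pi/2$ on the cores, vanish outside the
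necks, and be affine in $|x-y_S|$ on each collar. Then $|\nabla\beta|\le CU$ and
$\delta|\nabla\beta|^2\le CU$. For $\varphi\in C_0^\infty(\Omega)$, put
$\varphi_0:=\varphi\cos\beta$ and $\varphi_S:=\one_{A_S}\varphi\sin\beta$. A
direct computation gives the localization formula
\begin{equation}\label{eq_IMS}
q_{1/4}(\varphi)=\tilde q(\varphi_0)+\sum_S\tilde q(\varphi_S),\qquad
\tilde q(u):=q_{1/4}(u)-\int|\nabla\beta|^2u^2\dx .
\end{equation}

1. Since $\varphi_0$ vanishes on the cores, \eqref{eq_gs} gives
\begin{equation}\label{eq_0}
\tilde q(\varphi_0)\ge\E(v)-C\int Uv^2\dx,\qquad v:=\delta^{-1/2}\varphi_0 .
\end{equation}
By \eqref{eq_sob} and Theorem~\ref{thm_CLR} with $r=n$, the right-hand side is
nonnegative under at most $C\W$ linear conditions on $\varphi$.

For a cluster $S$, let $\rho:=|x-y_S|$ and $\Psi:=(\rho-r_S)^{1/2}\rho^{-m/2}$.
By \eqref{eq_neck}, and since $n\ge3$,
\[
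\frac{-\Delta\Psi}\Psi=\frac1{4(\rho-r_S)^2}+\frac{(n-1)(n-3)}{4\rho^2}
\ge\frac1{4\delta^2}\qquad\text{in }A_S .
\]
The ground state transform therefore yields
\begin{equation}\label{eq_S}
\tilde q(\varphi_S)\ge\int_{A_S}\Psi^2\big(|\nabla v_S|^2-|\nabla\beta|^2v_S^2\big)\dx,
\qquad v_S:=\varphi_S/\Psi .
\end{equation}
The integrand is nonnegative on the core. On a collar $\{s<\rho<2s\}$ we have
$\sup\Psi\le C\inf\Psi$ and $|\nabla\beta|\le C/s$. So the integral over the
collar is nonnegative if $v_S$ is orthogonal there to the Neumann eigenfunctions
with eigenvalue below $Cs^{-2}$. By scaling, their number depends only on $n$.
There are at most $C\W$ collars, and we conclude from \eqref{eq_IMS} that
$\ind(P_{1/4})\le C\W$. This proves the index bound for $1/16\le\mu\le1/4$.

Now let $\mu<1/16$. Dropping the nonnegative terms in \eqref{eq_0} and
\eqref{eq_S}, we get
\[
q_{1/4}(\varphi)\ge-C\int\frac U\delta\,\varphi^2\dx
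\ge-\frac18\int\frac{\varphi^2}{\delta^2}\dx-C\int U^2\varphi^2\dx .
\]
Hence $\int\varphi^2\delta^{-2}\dx\le8\int|\nabla\varphi|^2\dx+C\int U^2\varphi^2\dx$,
and so
\[
q_\mu(\varphi)\ge\frac12\int|\nabla\varphi|^2\dx-C\mu\int U^2\varphi^2\dx .
\]
Theorem~\ref{thm_CLR} for the Dirichlet integral, with $r=n/2$, gives
$\ind(P_\mu)\le C\mu^{n/2}\W$.

Finally, if $\lambda_k<\mu\le1/4$, then $k\le\ind(P_\mu)\le C\mu^{n/2}\W$.
Letting $\mu$ decrease to $\lambda_k$, we obtain the bound for $\lambda_k$.

\medskip
2. By part 1, $\lambda_k\ge1/4$ for $k>C\W$. The assertion follows from the
min-max principle.

\medskip
3. By Theorem~\ref{thm_small}, we may assume that $\W\ge\eps(n,p)$. From
\eqref{eq_p} and Young's inequality,
\[
\int\frac{|\varphi_0|^p}{\delta^p}\dx
\le C\int|\nabla\varphi_0|^p\dx+C\int U^p|\varphi_0|^p\dx .
\]
Since $p<n$, the classical Hardy inequality with pole $y_S$ and \eqref{eq_neck}
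give $\int|\varphi_S|^p\delta^{-p}\dx\le C\int|\nabla\varphi_S|^p\dx$. We add
these estimates, recalling that the necks are disjoint, and apply the H\"older
and Sobolev inequalities:
\[
\int\frac{|\varphi|^p}{\delta^p}\dx
\le C\int\big(|\nabla\varphi|^p+U^p|\varphi|^p\big)\dx
\le C\big(1+\W^{p/n}\big)\int|\nabla\varphi|^p\dx .\qedhere
\]
\end{proof}

\section{On the optimality of the estimates}\label{sec_opt}
By Theorem~\ref{thm_mmp}, a bounded smooth domain has $\lambda_k\le1/4$ for all
$k$. So the value $1/4$ in \eqref{eq_main} cannot be raised. The other term is
optimal too, up to a constant.

\begin{proposition}
Let $n\ge3$ and $1<p<n$. For all integers $k,\ell\ge1$ there is a bounded smooth
domain with $\W=\ell^n|\mathbb S^m|$ such that $\lambda_k\le C(k/\W)^{2/n}$ and
$\mu_0(\Omega,p)\le C\W^{-p/n}$.
\end{proposition}
\begin{proof}
As in Example~\ref{ex_holes}, remove from $B_{n\ell+1}(0)$ the closed balls of
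radius $\rho<1/2$ centered at the points of $\Lambda:=\{1,\dots,\ell\}^n$. The
energy is as stated, and $\delta\le\sqrt n$ in the cube $Q:=(0,\ell)^n$. Points
have zero capacity, so $C_0^\infty(Q\setminus\Lambda)$ has a $k$-dimensional
subspace on which
$\int|\nabla\varphi|^2\dx\le Ck^{2/n}\ell^{-2}\int\varphi^2\dx$. Likewise, it
contains some $\varphi\ne0$ with
$\int|\nabla\varphi|^p\dx\le C\ell^{-p}\int|\varphi|^p\dx$. For small $\rho$ all
these functions belong to $C_0^\infty(\Omega)$.
\end{proof}

\begin{remark}
1. The shell $\{\rho<|x|<1\}$ has energy $|\mathbb S^m|$, and $\delta\le|x|$ in
it. Test functions depending on $\log|x|/\log\rho$ show that
$\mu_0(\Omega,n)\to0$ as $\rho\to0$, and that every $\lambda_k\to0$ if $n=2$. So
Theorem~\ref{thm_main} fails for $n=2$, and its part~3 fails for $p=n$.

2. The exponent $n-1$ in \eqref{eq_W} is the only possible one. For any other
positive exponent the integral can be made arbitrarily small by a dilation,
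which does not change $\lambda_k$.

3. Small energy is not necessary for $\mu_0=1/4$. A planar sector of angle
slightly larger than $\pi$ has this constant \cite{Da}, and its energy is
infinite.
\end{remark}

\section{Cones and polyhedra}\label{sec_cones}
By homogeneity, a cone that is not weakly mean convex has infinite energy.
Theorem~\ref{thm_small} still applies, and it shows that the optimal inequality
of \cite{DPP} at $\mu=1/4$ persists beyond mean convexity.

\begin{theorem}\label{thm_cone}
Let $n\ge3$, and let $\Omega$ be the cone over a $C^2$ domain
$\Sigma\subsetneq\mathbb S^{n-1}$. Let $H_\Sigma$ be the mean curvature of
$\partial\Sigma$ in the sphere. There is $\eps=\eps(n)>0$ such that if
$\int_{\partial\Sigma}(H_\Sigma)_-^{n-1}\le\eps$, then $\mu_0(\Omega)=1/4$, and
the best constant in
\[
q_{1/4}(\varphi)\ge\lambda(1/4)\int_\Omega\frac{\varphi^2}{|x|^2}\dx
\qquad\forall\varphi\in C_0^\infty(\Omega)
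\]
is at least $c(n)>0$. The weight $\lambda(1/4)|x|^{-2}$ is optimal in the sense
of \cite{DPP}. In particular, $P_{1/4}-\lambda(1/4)|x|^{-2}$ is critical.
\end{theorem}
\begin{proof}
Use normal coordinates $(y,\vartheta)$ on $\Sigma$, where $y\in\partial\Sigma$
and $\vartheta$ is the spherical distance to $\partial\Sigma$. Let
$\alpha_1,\dots,\alpha_{n-2}$ be the principal curvatures at $y$, with average
$-H_\Sigma(y)$, and put $\beta:=(H_\Sigma(y))_-$. By the arithmetic-geometric
mean inequality, the volume element $\prod(\cos\vartheta+\alpha_i\sin\vartheta)$
is at most $(\cos\vartheta+\beta\sin\vartheta)_+^{n-2}$.

For $\vartheta<\pi/2$ the Euclidean foot is $y\cos\vartheta$, and
$\delta=\sin\vartheta$. The curvatures of the cone at the foot are $0$ and
$\alpha_i/\cos\vartheta$. Hence, by concavity,
\[
\kappa=\frac1m\Big(\sum_i\frac{\alpha_i}{\cos\vartheta+\alpha_i\sin\vartheta}\Big)_+
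\le\frac\beta{\cos\vartheta+\beta\sin\vartheta}\,.
\]
For $\vartheta\ge\pi/2$ we have $\kappa\le1/\delta=1$. Since
\[
\int_0^{\pi/2}\frac{\beta^n\dd\vartheta}{(\cos\vartheta+\beta\sin\vartheta)^2}
+\int_{\pi/2}^\pi(\cos\vartheta+\beta\sin\vartheta)_+^{n-2}\dd\vartheta
\le2\beta^{n-1},
\]
and $\kappa$ is homogeneous of degree $-1$, we get
$\|\kappa\|_{n,\infty}^n=\frac1n\int_\Sigma\kappa^n\dd S\le\eps$. The inequality
now follows from Theorem~\ref{thm_small} with $x_0=0$, and $\mu_0\le1/4$ by
\cite[Theorem~5]{MMP}. According to \cite[Theorem~5.6]{DPP}, if $\Sigma\in C^2$
and $\mu_0=1/4$, then either $P_{1/4}$ is critical or $\lambda(1/4)|x|^{-2}$ is
an optimal Hardy weight. We have just excluded the first case.
\end{proof}

Near a reentrant edge in dimension $n\ge3$, even $\|\kappa\|_{n,\infty}$ is
infinite. For $p=2$ a weaker condition suffices.

\begin{proposition}\label{pro_half}
Let $n\ge2$. There is $\eps=\eps(n)>0$ such that $\mu_0(\Omega)\ge1/4$ whenever
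\[
\int_\Omega\kappa u^2\dx\le\eps\,\|(-\Delta)^{1/4}u\|_2^2
\qquad\forall u\in C_0^\infty(\R^n).
\]
\end{proposition}
\begin{proof}
Let $\Omega'\Subset\Omega$ be open. On $H_0^1(\Omega')$ the form $\E$ is
equivalent to the Dirichlet integral. For bounded $f\ge0$ on $\Omega'$, let
$u=\mathcal Gf\in H_0^1(\Omega')$ solve $\E(u,\cdot)=\langle f,\cdot\rangle$, and
extend $u$ and $f$ by zero. By comparison with
$-\operatorname{div}(\delta\nabla\,\cdot)$, we have
$0\le u\le C(\Omega,\Omega')\|f\|_n$. We claim that
\begin{equation}\label{eq_green}
\mathcal Gf(x)\le C\int|x-y|^{1-n}f(y)\dd y\qquad\text{a.e.}
\end{equation}

Testing the equation with $\min\{u,s\}$ and using \eqref{eq_sob}, we get
$s|\{u>s\}|^{m/n}\le C\|f\|_1$. Hence $\int_Bu\le Cr\|f\|_1$ for every ball
$B=B_r(x)$. Next, every $v\in H^1_0(\Omega')$ supported in $B$ satisfies
\[
\|v\|_{2n/m}^2\le\frac{Cr}{r+\delta(x)}\,\E(v).
\]
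This follows from \eqref{eq_sob} if $\delta(x)\le2r$, and from the usual Sobolev
inequality otherwise. Suppose that $f=0$ in $B$. Test the equation with
$\eta^2u^{2s-1}$, where $s\ge1$ and $\eta\in C_0^\infty(B)$. As
$\delta\le r+\delta(x)$ in $B$, we obtain
\[
\|\eta u^s\|_{2n/m}^2\le Cs^2r\int|\nabla\eta|^2u^{2s}\dd y .
\]
Moser's iteration then gives $u\le Cr^{-n}\int_Bu\le Cr^{1-n}\|f\|_1$ a.e.\ in
$B_{r/2}(x)$. Decomposing a general $f$ over dyadic annuli centered at a Lebesgue
point $x$ of $u$, we obtain \eqref{eq_green}.

Now let $v\in\Lip(\Omega')$ and $f:=\kappa|v|$. By \eqref{eq_green} and the dual
form of the hypothesis,
$\int f\,\mathcal Gf\dx\le C\|(-\Delta)^{-1/4}f\|_2^2\le C\eps\int\kappa v^2\dx$.
Therefore
\[
\int\kappa v^2\dx=\E(\mathcal Gf,|v|)
\le\Big(C\eps\int\kappa v^2\dx\Big)^{1/2}\E(v)^{1/2}.
\]
So $\int\kappa v^2\dx\le C\eps\,\E(v)$, and \eqref{eq_gs} completes the proof.
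\end{proof}

\begin{example}
Let $\Omega$ be a polyhedral domain with finitely many faces. For a relatively
open face $E$ of codimension $j=j(E)\ge2$, let $\Theta_E$ be the
$(j-1)$-dimensional measure of the set of directions of the rays with foot in
$E$. For instance, an edge with interior angle $\alpha$ has
$\Theta_E=(\alpha-\pi)_+$.

On the rays from faces of codimension one, $\kappa=0$. On the rays from $E$,
$\kappa\le1/|x'|$, where $x'\in\R^j$ is the coordinate normal to $E$. Restricted
to the cone over the above directions, $1/|x'|$ has weak $L^j(\R^j)$ norm
$(\Theta_E/j)^{1/j}$. The Lorentz--Sobolev embedding
$\dot H^{1/2}(\R^j)\subset L^{2j/(j-1),2}(\R^j)$, applied in the variable $x'$,
shows that these rays contribute at most
$C\Theta_E^{1/j}\|(-\Delta)^{1/4}u\|_2^2$ to $\int\kappa u^2\dx$. By
Proposition~\ref{pro_half} and \cite[Theorem~5]{MMP}, there is $\eps(n)>0$ such
that
\[
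\sum_E\Theta_E^{1/j(E)}\le\eps(n)\qquad\text{implies}\qquad\mu_0(\Omega)=\frac14 .
\]
\end{example}

\end{document}
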